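\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{introthm}{Theorem}
\renewcommand{\theintrothm}{\Alph{introthm}}
\newtheorem{introcor}[introthm]{Corollary}
\newtheorem*{theorem*}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{propn}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{construction}[thm]{Construction}
\newtheorem{remark}[thm]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\tE}{\widetilde{\mathbb{E}}}
\newcommand{\SH}{\mathrm{SH}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\Syn}{\mathrm{Syn}}
\newcommand{\Shv}{\mathrm{Shv}}
\newcommand{\Pure}{\mathrm{Pure}}
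\newcommand{\cell}{\mathrm{cell}}
\newcommand{\MGL}{\mathrm{MGL}}
\newcommand{\MU}{\mathrm{MU}}
\newcommand{\Bgm}{\mathrm{B}_{\mathrm{gm}}}
\newcommand{\LV}{\textup{(LV)}}
\newcommand{\LVp}{\textup{(LV$_p$)}}
\newcommand{\GIp}{\textup{(GI$_p$)}}
\DeclareMathOperator{\Th}{Th}
\DeclareMathOperator{\Be}{Be}
\DeclareMathOperator{\map}{map}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\infl}{infl}
\DeclareMathOperator{\cof}{cof}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Br}{Br}

\title{Synthetic Reconstruction of Equivariant Motivic Spectra\\ beyond Finite Abelian Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Allen and Piessevaux identified $p$-complete cellular equivariant motivic spectra over $\C$ with $p$-complete synthetic equivariant spectra when the group is finite abelian. We extend this to all compact abelian Lie groups, and to all finite groups with abelian Sylow $p$-subgroups. The latter form the largest class of finite groups, closed under products, for which the result is true: if the Sylow $p$-subgroups of $G$ are nonabelian, then it fails for $G^{16}$. The positive results come from an induction on Euler classes, and the obstruction comes from an unramified Brauer class.
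\end{abstract}

\tableofcontents

\section{Introduction}

Over the complex numbers, the cellular part of stable motivic homotopy theory can be rebuilt from topology, one prime at a time. This is due to Gheorghe, Isaksen, Krause and Ricka \cite{GIKR} at $p=2$ and to Pstr\k{a}gowski \cite{Pst} at all primes, the topological model being the category of synthetic spectra. Allen and Piessevaux proved an equivariant version.

\begin{theorem*}[{\cite[Theorem A(1)]{AP}}]
For a finite abelian group $A$ there is a functor $\SH^A(\C)^\cell\to\Syn^A$ to a category of synthetic $A$-spectra which becomes an equivalence after completion at any prime.
\end{theorem*}

One would like to remove both hypotheses on the group. We show that finiteness can be removed, that commutativity can be weakened, and that the statement for all finite groups is false at every prime.

Let $G$ be a finite group or a compact abelian Lie group. In the motivic setting we regard the latter as a diagonalisable group over $\C$. A \emph{cell} is a finite sum of objects $\ind_K^G\Th(U)$, where $K\subset G$ has finite index and $U$ is a virtual complex representation of $K$. The cells generate a localising subcategory $\SH^G(\C)^\cell$ of $\SH^G(\C)$. Their topological counterparts $\ind_K^GS^U$ generate, under extensions and retracts, a subcategory $\Pure(G)$ of $\Sp^G$, and we put
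\[\Syn^G=\Shv_\Sigma(\Pure(G);\Sp).\]
For finite abelian groups these are the definitions of \cite{AP}. We say that $G$ \emph{admits reconstruction at $p$} if there is a symmetric monoidal equivalence
\[\SH^G(\C)^\cell_p\simeq\Syn^G_p\]
which matches the cells and commutes with the realisation functors to $\Sp^G_p$.

\begin{introthm}[\ref{thm:abelian}, \ref{thm:sylow}, \ref{prop:quaternion}]\label{thm:A}
The group $G$ admits reconstruction at $p$ in each of the following cases.
\begin{enumerate}
\item $G$ is a compact abelian Lie group. Here the equivalence is induced by a symmetric monoidal left adjoint $\SH^G(\C)^\cell\to\Syn^G$ which does not depend on $p$.
\item $G$ is finite and its Sylow $p$-subgroups are abelian.
\item $G$ is finite, $p=2$, and the Sylow $2$-subgroups are quaternion of order $8$.
\end{enumerate}
\end{introthm}

\begin{introthm}[\ref{lem:subquotient}, \ref{thm:failure}]\label{thm:B}
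For every prime $p$ there is a group $\Pi_p$ of order $p^{14}$ with the following properties.
\begin{enumerate}
\item It is a subquotient of $P^{16}$ for every nonabelian finite $p$-group $P$.
\item If a finite group $K$ surjects onto $\Pi_p$, then Betti realisation
\[\pi^K_{6,3}(\one/p^2)\to\pi^K_6(\Sph/p^2)\]
is not surjective.
\item No finite group having $\Pi_p$ as a subquotient admits reconstruction at $p$.
\end{enumerate}
\end{introthm}

Since the condition on Sylow subgroups passes to products, the two theorems combine as follows.

\begin{introcor}\label{cor:C}
For a finite group $G$ and a prime $p$, the following are equivalent.
\begin{enumerate}
\item The Sylow $p$-subgroups of $G$ are abelian.
\item Every power $G^n$ admits reconstruction at $p$.
\item The group $G^{16}$ admits reconstruction at $p$.
\end{enumerate}
\end{introcor}

For example, the symmetric group $\Sigma_n$ admits reconstruction at $p$ if $n<p^2$, and does not if $n\geq16p^2$. The powers in Corollary \ref{cor:C} cannot be omitted, because reconstruction at $2$ holds for $Q_8$ and fails for $Q_8^{16}$.

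\subsection{Local vanishing and Euler classes}
As in \cite{AP}, two properties are needed. The first is a local vanishing statement of the kind introduced by Haine and Pstr\k{a}gowski \cite[\S3]{HP}. The second says that Betti realisation is an isomorphism modulo $p$ in a range of Chow degrees, as in the theorem of Gheorghe and Isaksen \cite{GI}.

Allen and Piessevaux obtain these properties from the coefficients of equivariant algebraic cobordism, which they compute for all compact abelian Lie groups, together with isotropy separation and a convergence theorem for the Adams--Novikov spectral sequence, which they establish for finite abelian groups. We use neither equivariant cobordism nor this spectral sequence. Local vanishing is automatic in degree $-1$, so an induction on the group may lose one degree of connectivity at each step. Inverting Euler classes in a suitable order loses exactly one. The order we use is taken from Hausmann's regularity argument, as presented in \cite[\S4.4]{AP}. We then pass to nonabelian groups through a motivic form of the idempotent splitting of Dress \cite{Dre} and Araki \cite{Ara}.

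\subsection{Unramified Brauer classes}
Saltman \cite{Sal} and Bogomolov \cite{Bog} found $p$-groups $J$ for which a class in $H^2(J;\C^\times)$ extends to smooth compactifications of the varieties approximating $BJ$. Totaro \cite{Tot} deduced that the motive of $BJ$ need not be mixed Tate, and \'Angel, Samperton, Segovia and Uribe \cite{ASSU} used such classes to find torsion in equivariant unitary bordism. These results do not by themselves exclude reconstruction, which only involves maps out of cells. We combine two such classes to obtain an element of $\pi_5^s(BJ\times BJ)$ which is visible in the homology of a smooth projective variety. An element with this property cannot lift to Chow degree $-1$.

\subsection{Remaining questions}
We do not decide reconstruction for every individual finite group, and the exponent $16$ is not claimed to be optimal. Nonabelian groups of positive dimension are not considered. The second part of \cite[Theorem A]{AP}, which describes the fibres of $\Syn^A$ as a deformation, concerns the topological side alone and is not revisited here.

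\subsection*{Overview}
Section \ref{sec:equivariant} sets up fixed points and their compatibility with Betti realisation. Section \ref{sec:pure} reduces reconstruction to the two properties above. We verify them for abelian groups in Section \ref{sec:abelian} and for the remaining groups of Theorem \ref{thm:A} in Section \ref{sec:finite}. Section \ref{sec:failure} proves Theorem \ref{thm:B} and is independent of Sections \ref{sec:abelian} and \ref{sec:finite}.

\subsection*{Conventions}
\begin{itemize}
\item Categories are $\infty$-categories, $\map$ is the mapping spectrum, and $X^\vee$ is the dual of $X$. A subscript $p$ on a category denotes $p$-completion. The prime $p$ is fixed.
\item Groups of equivariance are finite or diagonalisable over $\C$, and their subgroups are closed. In topology the same letter denotes the maximal compact subgroup. We write $A^*$ for the character group of $A$.
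\item Varieties are smooth and quasi-projective, but not necessarily connected.
\item An object is \emph{built from} a class of objects if it lies in the closure of that class under extensions, retracts and filtered colimits. Shifts are not allowed, so that $\Sp_{\geq n}$ and $\Sp_{\leq n}$ are closed under these operations.
\item The Chow degree of the bidegree $(t,w)$ is $t-2w$.
\end{itemize}

\section{Equivariant motivic homotopy theory}\label{sec:equivariant}
This section collects the tools with which we change the group.

\subsection{Recollections}
We abbreviate the category $\SH^G(\C)$ of \cite{Hoy} to $\SH^G$. It is compactly generated by the objects $\Sigma^{-V}Y_+=\Th(-V)\otimes Y_+$, for $G$-varieties $Y$ and representations $V$. Its construction \cite[\S6.1]{Hoy} gives it a universal property: a symmetric monoidal functor from $G$-varieties to a presentably symmetric monoidal stable category extends uniquely to a symmetric monoidal left adjoint on $\SH^G$, provided that it satisfies Nisnevich excision, inverts torsors under vector bundles, and makes every $\Th(V)$ invertible.

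If $Z\subset Y$ is a smooth invariant closed subvariety with normal bundle $\mathcal N$, purity \cite[Theorem 3.23]{Hoy} identifies the cofibre of $(Y\setminus Z)_+\to Y_+$ with $\Th_Z(\mathcal N)$. For a representation we have the cofibre sequence
\begin{equation}\label{eq:euler}
(V\setminus0)_+\to\one\xrightarrow{a_V}\Th(V).
\end{equation}
For a character $\alpha$ we write $\Gm(\alpha)$ for the punctured line $\alpha\setminus0$.

Restriction to a subgroup $K$ has a left adjoint $\ind_K^G$ satisfying the projection formula. When $K$ has finite index, $\ind_K^G$ is also right adjoint to restriction. Inflation is denoted by $\infl$, and $(-)^G\colon\SH^G\to\SH(\C)$ is right adjoint to inflation from the trivial group.

The functor $Y\mapsto\Sigma^\infty_+Y(\C)$ meets the requirements of the universal property, as one checks on fixed points. It therefore extends to Betti realisation $\Be\colon\SH^G\to\Sp^G$, which commutes with restriction and inflation; see \cite[Appendix A]{AP}.

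\begin{defn}
We write $\Gamma^G(X)=\map(\one,X)$, both motivically and topologically. The \emph{Betti defect} of $X\in\SH^G$ is
\[\Delta^G(X)=\cof\bigl(\Gamma^G(X)/p\to\Gamma^G(\Be X)/p\bigr).\]
Both $\Gamma^G$ and $\Delta^G$ preserve colimits. We omit the superscript when $G$ is trivial.
\end{defn}

\begin{lemma}\label{lem:transport}
Let $F$ stand for $\Gamma$ or $\Delta$, and let $K\subset G$ be a subgroup.
\begin{enumerate}
\item If $G/K_+$ is dualisable, then $F^G((G/K_+)^\vee\otimes X)\simeq F^K(X)$.
\item If $K$ has finite index, then $\Be$ commutes with the right adjoint of restriction, and $F^G(\ind_K^GX)\simeq F^K(X)$.
\item If $K$ is the kernel of a surjective character $\alpha\colon G\to\Gm$, then
\[F^G(\Gm(\alpha)_+\otimes X)\simeq\Sigma^{-1}F^K(\Th(\alpha)\otimes X).\]
\end{enumerate}
\end{lemma}
\begin{proof}
In both settings, the equivalence $\map_G(G/K_+,X)\simeq\Gamma^K(X)$ is given by restricting to $K$ and evaluating at the base point. Since $\Be$ preserves duals, this gives (1). It also shows that $\Be$ commutes with coinduction on restricted objects. In the finite index case every $X\in\SH^K$ is a retract of $\res\ind X$, which gives (2). For (3), dualise \eqref{eq:euler} to obtain
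\[\Gm(\alpha)_+^\vee\simeq\cof(\Th(-\alpha)\to\one)\simeq\Sigma\Th(-\alpha)\otimes\Gm(\alpha)_+,\]
and apply (1) to $G/K=\Gm(\alpha)$.
\end{proof}

\subsection{Geometric fixed points}
\begin{construction}
Let $N\subset G$ be normal. By the universal property, $Y\mapsto Y^N$ extends to a symmetric monoidal left adjoint $\Phi^N\colon\SH^G\to\SH^{G/N}$. It satisfies $\Phi^N\Th_Y(\mathcal E)\simeq\Th_{Y^N}(\mathcal E^N)$ and $\Phi^N\infl\simeq\mathrm{id}$, and it commutes with $\Be$. Let $V_1\subset V_2\subset\cdots$ exhaust a sum of irreducible representations in which those with no $N$-fixed vectors occur infinitely often and no others occur. Put $\tE[N]=\varinjlim_j\Th(V_j)$.
\end{construction}

The next result is due to Gepner and Heller \cite[\S4]{GH} for finite groups, and is treated in \cite[Appendix C]{AP} for diagonalisable groups. We include a proof covering both.

\begin{propn}\label{prop:gfp}
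The map $\one\to\tE[N]$ is an idempotent algebra, and $\Phi^N$ restricts to an equivalence from $\tE[N]$-modules to $\SH^{G/N}$, with inverse $\tE[N]\otimes\infl(-)$. For $F=\Gamma$ and $F=\Delta$ we have
\[F^G(\tE[N]\otimes X)\simeq F^{G/N}(\Phi^NX).\]
\end{propn}
\begin{proof}
We first show that $\tE[N]\otimes Y_+=0$ when $Y^N=\varnothing$. By Jouanolou's trick \cite[Proposition 2.20]{Hoy} we may assume that $Y$ is affine. The ideal of $Y^N$ is generated by the nontrivial $N$-isotypical components of $\mathcal O(Y)$, and it is the unit ideal. Hence there is an equivariant map $Y\to V\setminus0$ with $V^N=0$. A linear homotopy from the zero section to this map shows that $Y_+\otimes a_V$ is null, and the claim follows. Taking $Y=V_j\setminus0$ shows that $\tE[N]$ is idempotent.

For an arbitrary $Y$, let $\mathcal N$ be the normal bundle of $Y^N$. Neither $Y\setminus Y^N$ nor $\mathcal N\setminus0$ has $N$-fixed points. Therefore the collapse map $Y_+\to\Th(\mathcal N)$ and the zero section $Y^N_+\to\Th(\mathcal N)$ become equivalences after tensoring with $\tE[N]$, and so does $Y^N_+\to Y_+$. By the universal property, $\tE[N]\otimes\infl\Phi^N(-)\simeq\tE[N]\otimes-$. Since $\Phi^N\tE[N]\simeq\one$ and $\Phi^N\infl\simeq\mathrm{id}$, the two functors are mutually inverse.

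It follows that $\Phi^N$ induces an equivalence $\Gamma^G(\tE[N]\otimes X)\simeq\Gamma^{G/N}(\Phi^NX)$. The topological analogue is classical, and $\Phi^N$ commutes with $\Be$. This gives the statement for $\Delta$.
\end{proof}

\subsection{Isotropy separation for finite groups}
In this subsection $G$ is finite. We need two theorems of Gepner and Heller. Here $\Bgm W$ is the geometric classifying space of \cite{MV}, whose Betti realisation is $BW$.

\begin{thm}[{\cite[\S\S5--6 and Theorem 1.1]{GH}}]\label{thm:GH}\leavevmode
\begin{enumerate}
\item \textup{(Adams isomorphism.)} For a free $G$-variety $Y$ and a virtual representation $U$, there is an equivalence $(\Th(U)\otimes Y_+)^G\simeq\Th_{Y/G}(\xi_U)$, natural in $Y$, where $\xi_U$ is the associated virtual bundle.
\item \textup{(tom Dieck splitting.)} There is an equivalence $\one^G\simeq\bigoplus_{(H)}\Bgm(N_GH/H)_+$, the sum being over conjugacy classes of subgroups.
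\end{enumerate}
\end{thm}

The following is a form of the filtration by adjacent families in \cite[\S3]{GH}.

\begin{lemma}\label{lem:devissage}
Let $Y$ be a $G$-variety whose stabilisers lie in a family $\mathcal F$. Then $\Sigma^{-V}Y_+$ lies in the localising subcategory generated by the objects
\begin{equation}\label{eq:strata}
\ind_N^G\bigl(\tE[H]\otimes\infl\Sigma^{-U}Z_+\bigr),
\end{equation}
where $H\in\mathcal F$, $N=N_GH$, $U$ is a representation of $W=N/H$, and $Z$ is a free $W$-variety.
\end{lemma}
\begin{proof}
We use induction on $\mathcal F$, starting from the empty family. Let $H\in\mathcal F$ be maximal and let $\mathcal F'$ be obtained by removing its conjugates. We work modulo the localising subcategory generated by the $\Sigma^{-V'}Y'_+$ with stabilisers in $\mathcal F'$.

By maximality, the fixed loci of the conjugates of $H$ are disjoint, and $W$ acts freely on $Y^H$. Purity allows us to replace $\Sigma^{-V}Y_+$ by $\ind_N^GX$, where $X=\Sigma^{-V}\Th_{Y^H}(\mathcal N)$. The fibre of $X\to\tE[H]\otimes X$ is a colimit of objects $(V_j\setminus0)_+\otimes X$ with $V_j^H=0$. The stabilisers occurring here are proper subgroups of $H$, so we may replace $X$ by $\tE[H]\otimes X$. By Proposition \ref{prop:gfp}, this is $\tE[H]\otimes\infl\Sigma^{-V^H}Y^H_+$.
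\end{proof}

\begin{propn}\label{prop:bettifixed}
The natural map $\Be(X^G)\to(\Be X)^G$ is an equivalence for all $X\in\SH^G$.
\end{propn}
\begin{proof}
Both sides preserve colimits, so it suffices to treat the objects \eqref{eq:strata}. By Lemma \ref{lem:transport}(2) we may pass from $G$ to $N$. By Proposition \ref{prop:gfp} and its topological analogue, the unit $E\to(\tE[H]\otimes\infl E)^H$ is an equivalence in both settings, so we may pass from $N$ to $W$. We are left with $X=\Sigma^{-U}Z_+$ for a free $W$-variety $Z$. The bundle $\xi_U$ is Zariski locally trivial on $Z/W$, so by Mayer--Vietoris we may assume that $X=Z_+$.

Consider the simplicial variety $Z_\bullet=Z\times W^{\bullet+1}$ over $Z$. Its terms are induced from the trivial group, so the statement holds for them. Since the action on $Z(\C)$ is free, $|Z_\bullet(\C)|\to Z(\C)$ is a $W$-equivalence, and therefore $|(\Be Z_{\bullet+})^W|\simeq(\Be Z_+)^W$. On the other side, Theorem \ref{thm:GH}(1) identifies $|\Be((Z_{\bullet+})^W)|\to\Be((Z_+)^W)$ with the suspension spectrum of the map $Z(\C)_{hW}\to Z(\C)/W$. This is also an equivalence.
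\end{proof}

Sending a finite $G$-set $S$ to the trace of the identity of $S_+$ defines a ring map from the Burnside ring $A(G)$ to $\pi_0\Gamma^G(\one)$. It is compatible with restriction and geometric fixed points. Let $L=O^p(G)$ be the smallest normal subgroup with $G/L$ a $p$-group. By \cite{Dre} there is an idempotent $e\in A(G)_{(p)}$ whose mark at $H$ is $1$ if $L\subset H$ and $0$ otherwise.

\begin{propn}\label{prop:idempotent}
There is an equivalence $e\one_{(p)}\simeq\tE[L]_{(p)}$ under $\one_{(p)}$.
\end{propn}
\begin{proof}
All marks of $\Phi^Le\in A(G/L)_{(p)}$ are $1$, so $e$ acts as the identity on $\tE[L]_{(p)}$. It remains to show that $e$ annihilates the $p$-localisation of $Y_+$ when $Y^L=\varnothing$. By Lemma \ref{lem:devissage} it is enough to consider the objects \eqref{eq:strata} with $L\not\subset H$. On these, $e$ acts through the idempotent $e'=\Phi^H\res_Ne\in A(W)_{(p)}$, whose mark at the trivial subgroup is zero.

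We claim that $e'$ vanishes on the $p$-local unit of $\SH^W(Z)\simeq\SH(Z/W)$. Restriction to the points of $Z/W$ is conservative \cite[Proposition B.3]{BH}. At a point with residue field $k$, Morel's theorem \cite{Mor} identifies $e'$ with an idempotent of the Grothendieck--Witt ring $\mathrm{GW}(k)_{(p)}$. As $-1$ is a square in $k$, the generators $\langle a\rangle-1$ of the augmentation ideal have square zero, so this idempotent is $0$ or $1$. Over an extension of $k$ where the point lifts to $Z$, it becomes the mark of $e'$ at the trivial subgroup. Hence it is $0$.
\end{proof}

\section{Pure reconstruction}\label{sec:pure}
We now isolate two conditions on $G$ which together imply reconstruction.

\subsection{Perfect pure objects}
\begin{defn}
The category $\Pure_\C(G)\subset\SH^G$ of \emph{perfect pure} objects is the closure of the cells under extensions and retracts. A map of perfect pure objects is a \emph{pure monomorphism} if its cofibre is perfect pure, and a \emph{pure epimorphism} if its fibre is. A filtered colimit of perfect pure objects is called \emph{ind-pure}. The same terms are used for $\Pure(G)\subset\Sp^G$.
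\end{defn}

The cells are precisely the objects $\Sigma^{-V}\Th_S(\mathcal E)$, where $\mathcal E$ is an equivariant vector bundle on a finite $G$-set $S$. It follows that perfect pure objects are compact, and are preserved by tensor products, duals, restriction, inflation, finite index induction, geometric fixed points and Betti realisation. Every topological cell is the realisation of a motivic one.

\begin{remark}
If $A$ is diagonalisable, every orbit $A/K$ is a product of a finite $A$-set and varieties $\Gm(\alpha)$. By \eqref{eq:euler}, the category $\SH^A(\C)^\cell$ is therefore generated by all the objects $\Th(V)\otimes A/K_+$, just as in the finite case.
\end{remark}

Let $\mathcal P$ be $\Pure_\C(G)$ or $\Pure(G)$, with the pure epimorphisms as coverings. We use the following facts from \cite[\S2]{Pst} and \cite{NW}; see also \cite[\S6]{AP}.
\begin{itemize}
\item The category $\Shv_\Sigma(\mathcal P;\Sp)$ consists of the presheaves of spectra taking cofibre sequences in $\mathcal P$ to fibre sequences. It is presentably symmetric monoidal, and colimits are computed levelwise.
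\item It has a right complete t-structure compatible with filtered colimits. A sheaf is connective if its negative homotopy presheaves have zero sheafification, and is $n$-coconnective if its values lie in $\Sp_{\leq n}$.
\item For $Z$ in the ambient stable category, put $yZ=\map(-,Z)$ and $\nu Z=\tau_{\geq0}yZ$. Then $\nu$ preserves filtered colimits, and $\map(\nu X,F)\simeq F(X)$ for $X\in\mathcal P$. The restriction of $\nu$ to $\mathcal P$ is the universal symmetric monoidal functor to a presentably symmetric monoidal stable category which preserves cofibre sequences.
\end{itemize}
We obtain symmetric monoidal left adjoints
\[\SH^G(\C)^\cell\xleftarrow{\ r\ }\Shv_\Sigma(\Pure_\C(G);\Sp)\xrightarrow{\ b\ }\Syn^G,\]
induced by the inclusion and by $\Be$. They commute with the realisation functors to $\Sp^G$, where that of $\Syn^G$ is induced by the inclusion of $\Pure(G)$.

\begin{lemma}\label{lem:range}
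If $Z$ is ind-pure, then the cofibre of $\nu Z\to yZ$ takes values in $\Sp_{\leq-2}$. In particular $\nu Z/p\simeq\tau_{\geq0}(yZ/p)$.
\end{lemma}
\begin{proof}
We may assume that $Z$ is perfect pure. The cofibre $X'$ of a map $\Sigma^{-1}X\to Z$ with $X\in\mathcal P$ is perfect pure, and $X'\to X$ is a covering on which the map vanishes. Thus the homotopy sheaf $\pi_{-1}yZ$ is zero, which is the first claim. For the second, $\nu Z/p$ is connective and the cofibre of $\nu Z/p\to yZ/p$ is $(-1)$-coconnective.
\end{proof}

\subsection{Local vanishing and the Gheorghe--Isaksen range}
\begin{defn}
For $X\in\Pure_\C(G)$, a class in $\pi_*\Gamma^G(X)$ is \emph{effaceable} if it vanishes in $\pi_*\Gamma^G(X\otimes M)$ for some pure monomorphism $\one\to M$. We consider the following conditions on $G$.
\begin{itemize}
\item[\LV] Every class of negative degree is effaceable.
\item[\LVp] Every class of negative degree has an effaceable multiple by an integer prime to $p$.
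\item[\GIp] For every cell $X$, and hence for every ind-pure $X$, we have $\Delta^G(X)\in\Sp_{\leq-2}$.
\end{itemize}
\end{defn}

Effaceable classes form a subgroup, because a tensor product of pure monomorphisms is again one. They are preserved by maps of perfect pure objects.

\begin{construction}
A \emph{pure extension} of the unit is a filtered colimit, under $\one$, of pure monomorphisms $\one\to M$. These are preserved by tensor products, restriction and inflation. Choose a family $(\one\to M_i)_{i\in I}$ containing infinitely many copies of every pure monomorphism out of $\one$, up to equivalence. Let $M_G$ be the pure extension $\varinjlim_S\bigotimes_{i\in S}M_i$, where $S$ runs over the finite subsets of $I$.
\end{construction}

\begin{lemma}\label{lem:efface}\leavevmode
\begin{enumerate}
\item A class killed by some pure monomorphism $X\to X'$ is effaceable. In particular, every class of degree $-1$ is effaceable.
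\item Suppose that there is a pure extension $M$ with $\Gamma^G(M\otimes X)\in\Sp_{\geq-1}$ for all cells $X$. Then \LV\ holds.
\item If \LV\ holds, then $\Gamma^G(M_G\otimes X)$ is connective for all ind-pure $X$. If \LVp\ holds, then its $p$-localisation is connective.
\end{enumerate}
\end{lemma}
\begin{proof}
In (1), let $C$ be the cofibre of $X\to X'$. The class factors through the boundary map $\delta\colon\Sigma^{-1}C\to X$. The cofibre $M$ of the adjoint map $\Sigma^{-1}C\otimes X^\vee\to\one$ is perfect pure, and $\delta$ becomes null in $X\otimes M$. A class $\Sigma^{-1}\one\to X$ is killed by the map from $X$ to its cofibre, which is a pure monomorphism.

In (2), the bound extends to all perfect pure $X$. A class of degree at most $-2$ therefore dies at some stage of the colimit defining $M$, and degree $-1$ is covered by (1).

In (3), we may assume that $X$ is perfect pure. A class of negative degree is defined on some $X\otimes\bigotimes_{i\in S}M_i$. It is killed, or killed $p$-locally, by tensoring with $M_j$ for a suitable $j\notin S$.
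\end{proof}

\begin{lemma}\label{lem:trivial}
The trivial group satisfies \LV\ and \GIp.
\end{lemma}
\begin{proof}
The Schubert decomposition of Grassmannians makes $\MGL$ a pure extension \cite[\S3]{HP}, and $\pi_{t,w}\MGL=0$ for $t<2w$ \cite[Theorem B.1]{BKWX}. This gives \LV.

The map $\pi_{t,w}(\one/p)\to\pi_t(\Sph/p)$ is bijective for $t\geq2w$ by \cite[Theorem 7.30]{Pst}. Furthermore, the class $\tau\in\pi_{0,-1}\one^\wedge_p$ realises to a unit, and
\[\pi_{t,w}(\one/(p,\tau))\cong\Ext^{2w-t,2w}_{\MU_*\MU}(\MU_*,\MU_*/p)\]
by \cite{GWX,Pst}. This group vanishes for $t>2w$. Hence $\tau\colon\pi_{t,w}(\one/p)\to\pi_{t,w-1}(\one/p)$ is bijective for $t-2w=-1$ and injective for $t-2w=-2$. In both cases its target has nonnegative Chow degree. So Betti realisation is bijective in Chow degrees at least $-1$ and injective in Chow degree $-2$, which is \GIp.
\end{proof}

\subsection{A criterion for reconstruction}
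\begin{thm}\label{thm:criterion}
If $G$ satisfies \LVp\ and \GIp, then $r$ and $b$ induce equivalences on $p$-complete objects. In particular, $G$ admits reconstruction at $p$. If $G$ satisfies \LV, then $r$ is itself an equivalence.
\end{thm}
\begin{proof}
Both functors take the compact generators $\nu X$, for $X$ a cell, to a set of compact generators. It therefore suffices to compare mapping spectra between objects of $\nu(\Pure_\C(G))$, modulo $p$ or integrally as appropriate.

We begin with $r$. Let $X$ and $Z$ be perfect pure. A map $\Sigma^{-m}X\to Z$ is a class in $\pi_{-m}\Gamma^G(X^\vee\otimes Z)$. If $\one\to M$ kills this class, then the pure epimorphism $X\otimes M^\vee\to X$ kills the map. Under \LV, the negative homotopy sheaves of $yZ$ thus vanish, so $\nu Z\simeq yZ$ and $r$ is an equivalence. Under \LVp\ the same holds after $p$-localisation, and hence modulo $p$.

We turn to $b$. For $X$ perfect pure and $Z$ ind-pure, consider the maps
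\[\map(X,Z)/p\simeq\map(\nu X,\nu Z)/p\xrightarrow{f}\map(\nu\Be X,\nu\Be Z)/p\xrightarrow{g}\map(\Be X,\Be Z)/p.\]
We must show that $C(X,Z)=\cof(f)$ vanishes. The cofibre of $gf$ is $\Delta^G(X^\vee\otimes Z)$, which lies in $\Sp_{\leq-2}$. The cofibre of $g$ lies in $\Sp_{\leq-1}$ by Lemma \ref{lem:range}. Therefore
\begin{equation}\label{eq:bound}
C(X,Z)\in\Sp_{\leq-2}\qquad\text{for all }X\text{ and }Z.
\end{equation}

Suppose first that $Z=Z'\otimes M_G$ with $Z'$ ind-pure. The source of $f$ is then connective by Lemma \ref{lem:efface}(3). Together with \GIp, this shows that $\pi_{-1}$ of the target of $g$ is zero. Hence the presheaf $\pi_{-1}(y\Be Z/p)$ vanishes on all topological cells, and so on all of $\Pure(G)$. It follows that the levelwise connective cover of $y\Be Z/p$ takes cofibre sequences to fibre sequences. It is thus the connective cover in sheaves, which is $\nu\Be Z/p$ by Lemma \ref{lem:range}. So the target of $f$ is connective too, and \eqref{eq:bound} forces $C(X,Z)=0$.

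Now let $Z$ be arbitrary, and let $\overline M$ be the cofibre of $\one\to M_G$. The sequence
\[Z\to Z\otimes M_G\to Z\otimes\overline M\]
is a filtered colimit of cofibre sequences of perfect pure objects, so $\nu$ and $\nu\Be$ preserve it. By the previous paragraph,
\[C(X,Z)\simeq\Sigma^{-1}C(X,Z\otimes\overline M)\simeq\cdots\simeq\Sigma^{-n}C(X,Z\otimes\overline M^{\otimes n}).\]
By \eqref{eq:bound}, this lies in $\Sp_{\leq-n-2}$ for every $n$, and is therefore zero.
\end{proof}

\section{Abelian groups}\label{sec:abelian}
In this section we prove the first part of Theorem \ref{thm:A}.

\begin{thm}\label{thm:abelian}
Every diagonalisable group satisfies \LV, and satisfies \GIp\ for all $p$. Consequently, $br^{-1}$ is a symmetric monoidal left adjoint which is an equivalence after completion at any prime.
\end{thm}

The second sentence follows from the first and Theorem \ref{thm:criterion}. We verify the two conditions separately.

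\subsection{Local vanishing}
Let $T$ be a torus, $Z\cong\Gm$ a subtorus, and $T'=T/Z$. If $K$ is the kernel of a character which is nontrivial on $Z$, then $KZ=T$. The projection thus identifies $K/(K\cap Z)$ with $T'$.

\begin{lemma}\label{lem:torus}
For $X\in\SH^T$, the fibre of $\Gamma^T(X)\to\Gamma^{T'}(\Phi^ZX)$ is built from spectra
\[\Sigma^{-1}\Gamma^{T'}\bigl(\Phi^{K\cap Z}\res_K(\Th(V)\otimes X)\bigr),\]
with $K$ as above and $V$ a representation of $T$.
\end{lemma}
\begin{proof}
Call the integer $\alpha|_Z\in Z^*=\Z$ the weight of a character $\alpha$. Let $E_n$ be the colimit of the $\Th(V)$, where $V$ exhausts a sum of infinitely many copies of each character whose weight $w$ satisfies $0<|w|<n$. Then $E_1=\one$ and $\varinjlim_nE_n=\tE[Z]$.

We pass from $E_n$ to $E_{n+1}$ by adding characters $\alpha$ of weight $\pm n$ one at a time. By \eqref{eq:euler}, the fibre of $E_n\to E_{n+1}$ is built from objects $\Gm(\alpha)_+\otimes E_n\otimes\Th(V)$ for such $\alpha$. Let $K=\ker\alpha$, so that $K\cap Z=\mu_n$. Lemma \ref{lem:transport}(3) gives
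\[\Gamma^T(\Gm(\alpha)_+\otimes E_n\otimes\Th(V)\otimes X)\simeq\Sigma^{-1}\Gamma^K(E_n\otimes\Th(V\oplus\alpha)\otimes X).\]
The characters used in $E_n$ are nontrivial on $\mu_n$. Conversely, a character of $K$ which is nontrivial on $\mu_n$ extends to $T$, and multiplying by a power of $\alpha$ makes its weight lie strictly between $0$ and $n$. Hence $\res_KE_n\simeq\tE[\mu_n]$. Now apply Proposition \ref{prop:gfp} to $\mu_n\subset K$ and to $Z\subset T$.
\end{proof}

\begin{proof}[Proof of \LV\ in Theorem \ref{thm:abelian}]
We first treat a torus $T$, by induction on its rank. The base case is Lemma \ref{lem:trivial}. Let $X$ be a cell, and apply Lemma \ref{lem:torus} to $\infl M_{T'}\otimes X$. Both $\Phi^Z$ and $\Phi^{K\cap Z}\res_K$ send $\infl M_{T'}$ to $M_{T'}$ and preserve perfect pure objects. By induction and Lemma \ref{lem:efface}(3), the target in Lemma \ref{lem:torus} is connective and the fibre is $(-1)$-connective. Thus $\Gamma^T(\infl M_{T'}\otimes X)\in\Sp_{\geq-1}$, and Lemma \ref{lem:efface}(2) gives \LV\ for $T$.

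Now embed a diagonalisable group $A$ in a torus $T$, and let $\ind_K^A\Th(U)$ be a cell. Extend $U$ to a virtual representation of $T$. By Lemma \ref{lem:transport},
\[\Gamma^A(\res M_T\otimes\ind_K^A\Th(U))\simeq\Gamma^T((T/K_+)^\vee\otimes M_T\otimes\Th(U)).\]
The torus $T/K$ is a product of varieties $\Gm(\beta)$, and $\Gm(\beta)_+^\vee$ is an extension of $\one$ and $\Sigma\Th(-\beta)$. So $(T/K_+)^\vee$ is built from nonnegative suspensions of cells, and the right hand side is connective. Lemma \ref{lem:efface}(2) applies once more.
\end{proof}

\subsection{The Gheorghe--Isaksen range}
\begin{lemma}\label{lem:character}
Let $\alpha$ be a nontrivial character of a diagonalisable group $A$, with kernel $K$, and let $U$ be a virtual representation of $A$. Then $\Delta^A(\Gm(\alpha)_+\otimes\Th(U))$ is built from $\Sigma^{-1}\Delta^K(\Th(U+1))$ and $\Delta^K(\Th(U))$.
\end{lemma}
\begin{proof}
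If $\alpha$ has infinite order, this is Lemma \ref{lem:transport}(3). Suppose that it has order $n$. Then $A^*$ is an extension of $K^*$ by $\langle\alpha\rangle\cong\Z/n$. It lifts to an extension of $K^*$ by $\Z$, since $\Ext^1(K^*,\Z)\to\Ext^1(K^*,\Z/n)$ is surjective. Dually, there is a diagonalisable group $\widetilde A\supset A$ with a surjective character $\widetilde\alpha$ extending $\alpha$, such that $\ker\widetilde\alpha=K$ and $\ker\widetilde\alpha^n=A$.

Extend $U$ to $\widetilde A$. Parts (1) and (3) of Lemma \ref{lem:transport} give
\begin{align*}
\Delta^A(\Gm(\alpha)_+\otimes\Th(U))
&\simeq\Delta^{\widetilde A}\bigl(\Gm(\widetilde\alpha^n)_+^\vee\otimes\Gm(\widetilde\alpha)_+\otimes\Th(U)\bigr)\\
&\simeq\Sigma^{-1}\Delta^K\bigl((\Gm)_+^\vee\otimes\Th(U+1)\bigr).
\end{align*}
Here $K$ acts trivially on $\Gm$, so $(\Gm)_+^\vee\simeq\one\oplus\Sigma\Th(-1)$.
\end{proof}

\begin{proof}[Proof of \GIp\ in Theorem \ref{thm:abelian}]
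We use induction on the pair $(\dim A,|\pi_0A|)$, ordered lexicographically. By Lemma \ref{lem:transport}(2), it suffices to consider cells of the form $\Th(U)$. Proposition \ref{prop:gfp} and Lemma \ref{lem:trivial} give
\[\Delta^A(\tE[A]\otimes\Th(U))\simeq\Delta(\Th(U^A))\in\Sp_{\leq-2}.\]
The fibre of $\Th(U)\to\tE[A]\otimes\Th(U)$ is built from objects $\Gm(\alpha)_+\otimes\Th(U')$ with $\alpha$ nontrivial. Their Betti defects lie in $\Sp_{\leq-2}$ by Lemma \ref{lem:character} and induction.
\end{proof}

\section{Nonabelian finite groups}\label{sec:finite}
We reduce the two conditions to $p$-groups, and then check them for one nonabelian $p$-group.

\subsection{Reduction to Sylow subgroups}
\begin{thm}\label{thm:sylow}
Let $G$ be a finite group such that every subquotient of a Sylow $p$-subgroup satisfies \LVp\ and \GIp. Then so does $G$. In particular, a finite group with abelian Sylow $p$-subgroups admits reconstruction at $p$.
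\end{thm}
\begin{proof}
We use induction on the order of $G$, so that all proper subgroups satisfy both conditions. Let $L$ and $e$ be as in Proposition \ref{prop:idempotent}. The group $G/L$ is a quotient of a Sylow $p$-subgroup, so it also satisfies both conditions.

The mark of $1-e$ at $G$ is zero, so $1-e$ is a $\Z_{(p)}$-linear combination of orbits $G/H$ with $H\neq G$. The trace of the identity of $G/H_+$ factors through $(G/H\times G/H)_+$. Hence some multiple of $1-e$ by an integer prime to $p$ factors as $\one\to S_+\to\one$, where $S$ is a finite $G$-set without fixed points.

Let $X$ be perfect pure. By Proposition \ref{prop:idempotent},
\[X_{(p)}\simeq(1-e)X_{(p)}\oplus(\tE[L]\otimes X)_{(p)}.\]
The first summand is a retract of $(S_+\otimes X)_{(p)}$, whose Betti defect is a sum of spectra $\Delta^H(X)$ with $H\neq G$. The second has Betti defect $\Delta^{G/L}(\Phi^LX)$. This proves \GIp.

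For \LVp, let $x\in\pi_*\Gamma^G(X)_{(p)}$ have negative degree. A class of negative degree on $\ind_H^G\res_HX$, with $H\neq G$, corresponds to a class on $\res_HX$. A multiple of the latter by an integer prime to $p$ is killed by a pure monomorphism of $H$-spectra, and induction preserves pure monomorphisms. By Lemma \ref{lem:efface}(1), all classes of negative degree on $S_+\otimes X$ are therefore effaceable up to such a multiple. Hence so is $(1-e)x$. On the other hand,
\[e\,\Gamma^G(X\otimes\infl M_{G/L})_{(p)}\simeq\Gamma^{G/L}(\Phi^LX\otimes M_{G/L})_{(p)}\]
is connective. So $ex$ dies $p$-locally at some stage of the pure extension $\infl M_{G/L}$. This proves \LVp.

The last assertion follows from Theorems \ref{thm:abelian} and \ref{thm:criterion}.
\end{proof}

\subsection{The quaternion group}
\begin{propn}\label{prop:quaternion}
The group $Q_8$ satisfies \LV\ and \GIp. Consequently, every finite group with Sylow $2$-subgroup $Q_8$ admits reconstruction at $2$.
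\end{propn}

Let $G=Q_8$, with centre $Z$ and irreducible two-dimensional representation $V$. The action on $Y=V\setminus0$ is free.

\begin{lemma}\label{lem:surface}
For every cell $X$, the object $(Y_+\otimes X)^G\in\SH(\C)$ is the fibre of a map of perfect pure objects.
\end{lemma}
\begin{proof}
For $X=\ind_H^G\Th(U)$, Theorem \ref{thm:GH}(1) identifies this object with $\Th_{Y/H}(\xi_U)$. Let $S$ be the minimal resolution of the Kleinian singularity $V/H$, or the blow-up of the origin if $H$ is trivial. Then $Y/H$ is the complement in $S$ of a tree of projective lines. The virtual bundle $\xi_U$ extends to $S$, because reflexive sheaves on a smooth surface are locally free.

The scaling action of $\Gm$ lifts to $S$. All orbits have limits at zero, and the fixed locus consists of points and projective lines. The Bia{\l}ynicki-Birula decomposition \cite{BB} thus refines to a paving of $S$ by affine spaces, and $\Th_S(\xi_U)$ is perfect pure by purity.

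Now remove the exceptional curves one at a time, each adjacent to one already removed. The closed subvarieties removed are $\mathbb P^1$ followed by copies of $\mathbb A^1$. By purity again, the cofibre of $\Th_{Y/H}(\xi_U)\to\Th_S(\xi_U)$ is perfect pure.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:quaternion}]
Since $\tE[Z]=\varinjlim_n\Th(nV)$, the fibre of $X\to\tE[Z]\otimes X$ is built from the objects $Y_+\otimes\Th(nV)\otimes X$. For a cell $X$, their Betti defects lie in $\Sp_{\leq-2}$ by Proposition \ref{prop:bettifixed} and Lemmas \ref{lem:surface} and \ref{lem:trivial}. The same holds for $\Delta^G(\tE[Z]\otimes X)\simeq\Delta^{G/Z}(\Phi^ZX)$, as $G/Z$ is abelian. This proves \GIp.

Write $M_1$ for the universal pure extension at the trivial group. By Lemma \ref{lem:surface},
\[\Gamma^G(Y_+\otimes X\otimes\infl M_1)\simeq\Gamma((Y_+\otimes X)^G\otimes M_1)\in\Sp_{\geq-1}\]
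for every cell $X$, and hence for every ind-pure $X$. Put $M=\infl M_1\otimes\infl M_{G/Z}$. Then $\Gamma^G(\tE[Z]\otimes X\otimes M)$ is connective by Proposition \ref{prop:gfp}, and the description of the fibre above gives $\Gamma^G(X\otimes M)\in\Sp_{\geq-1}$. Lemma \ref{lem:efface}(2) yields \LV.

The last assertion follows from Theorems \ref{thm:sylow} and \ref{thm:criterion}, since all proper subquotients of $Q_8$ are abelian.
\end{proof}

\section{Failure of reconstruction}\label{sec:failure}
We now prove Theorem \ref{thm:B}. The group $\Pi_p$ is the square of a group of the type considered by Saltman and Bogomolov, with relations chosen so that a certain Bockstein does not vanish.

\subsection{A central extension}
\begin{construction}
Let $\widetilde J$ be the group generated by $x_1,\dots,x_4$ subject to the following relations. The commutators $c_{ij}=[x_i,x_j]$ are central and satisfy $c_{ij}^p=1$, and $c_{13}=c_{14}=1$. In addition,
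\[
\begin{cases}
x_1^p=x_2^p=x_3^p=x_4^p=1&\text{if }p\text{ is odd},\\
x_1^2=x_2^2=c_{12}\ \text{ and }\ x_3^2=x_4^2=c_{34}&\text{if }p=2.
\end{cases}
\]
Put $z=c_{12}c_{34}$, $J=\widetilde J/\langle z\rangle$ and $\Pi_p=J\times J$.
\end{construction}

\begin{lemma}\label{lem:subquotient}
The group $\widetilde J$ has order $p^8$, and $c_{12},c_{34},c_{23},c_{24}$ are linearly independent over $\F_p$. It is a subquotient of $P^8$ for every nonabelian finite $p$-group $P$. In particular, $\Pi_p$ has order $p^{14}$ and is a subquotient of $P^{16}$.
\end{lemma}
\begin{proof}
The relations give $|\widetilde J|\leq p^8$. Replace $P$ by a nonabelian subquotient of smallest order. It is then generated by two elements $a,b$, and $c=[a,b]$ is central of order $p$. Let $g\in P$ have maximal order $q$, which is the exponent of $P$. Let $F\subset P^4\times\langle g\rangle^4$ be generated by
\begin{align*}
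x_1&=(a,1,1,1;\,g,1,1,1),&x_2&=(b,1,a,a;\,1,g,1,1),\\
x_3&=(1,a,b,1;\,1,1,g,1),&x_4&=(1,b,1,b;\,1,1,1,g).
\end{align*}
In $F$ we have $c_{13}=c_{14}=1$, while $c_{12},c_{34},c_{23},c_{24}$ are the copies of $c$ in the first four coordinates. So $[F,F]\cong\F_p^4$ is central, and so is each $x_i^p$.

For odd $p$ put $y_i=x_i^p$. For $p=2$ put $y_i=x_i^2c_{12}$ when $i=1,2$, and $y_i=x_i^2c_{34}$ when $i=3,4$. Let $R$ be the central subgroup generated by the $y_i$. If $\prod y_i^{k_i}$ lies in $[F,F]$, then the last four coordinates show that $q\mid pk_i$ for all $i$. For $p=2$ we have $q\geq4$, so each $k_i$ is even. In either case $y_i^{k_i}=1$. Therefore $R\cap[F,F]=1$.

The group $F/R$ satisfies the relations of $\widetilde J$. Its commutator subgroup has order $p^4$, and it surjects onto $(\langle g\rangle/\langle g^p\rangle)^4$. Hence $F/R\cong\widetilde J$.
\end{proof}

Let $\alpha\in H^2(J;\F_p)$ classify the central extension $\widetilde J\to J$, and let $\beta$ be the mod $p$ Bockstein.

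\begin{lemma}\label{lem:alpha}\leavevmode
\begin{enumerate}
\item The preimage in $\widetilde J$ of every abelian subgroup of $J$ is abelian.
\item The class $\beta\alpha\in H^3(J;\F_p)$ is nonzero.
\end{enumerate}
\end{lemma}
\begin{proof}
The commutator of $\prod x_i^{u_i}$ and $\prod x_i^{v_i}$ is $\prod_{i<j}c_{ij}^{m_{ij}}$, where $m_{ij}=u_iv_j-u_jv_i\in\F_p$. If it lies in $\langle z\rangle$, then $m_{23}=m_{24}=0$ and $m_{12}=m_{34}$. The Pl\"ucker relation
\[m_{12}m_{34}-m_{13}m_{24}+m_{14}m_{23}=0\]
then gives $m_{12}=0$, so the commutator is trivial. This proves (1).

If $\beta\alpha=0$, there is a central extension $\widehat J$ of $J$ by $\Z/p^2$ whose quotient by $p\Z/p^2$ is $\widetilde J$. Choose lifts $\hat x_i$ of the generators, and put $u=[\hat x_1,\hat x_2]$ and $v=[\hat x_3,\hat x_4]$. The product $uv$ lifts $z$, so it generates the central subgroup $\Z/p^2$. In particular $u$ and $v$ commute.

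The element $w=[u,\hat x_1]$ lies in $p\Z/p^2$, because $c_{12}$ is central in $\widetilde J$. Hence $w$ is central, $w^p=1$, and
\[[\hat x_1^p,\hat x_2]=u^pw^{\binom p2}.\]
For odd $p$ the element $\hat x_1^p$ is central, so $u^p=1$. For $p=2$ the elements $\hat x_1^2$, $\hat x_2^2$ and $u$ agree modulo the centre. So $w=1$ and $[\hat x_1^2,\hat x_2]=1$, and again $u^p=1$. In the same way $v^p=1$. Thus $(uv)^p=1$, a contradiction.
\end{proof}

\subsection{An odd class which survives compactification}
Fix a faithful representation $V$ of $J$, and let $X_n$ be the quotient by $J$ of the free locus in $V^{\oplus n}$. Then
\[\Bgm\Pi_p\simeq\varinjlim_nX_n\times X_n.\]
Choose smooth projective compactifications $X_n\subset\overline X_n$.

\begin{lemma}\label{lem:extend}
The pullback of $\alpha$ to $X_n(\C)$ extends to a class $\overline\alpha\in H^2(\overline X_n(\C);\F_p)$.
\end{lemma}
\begin{proof}
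Identify $\F_p$ with $\mu_p$. By Lemma \ref{lem:alpha}(1), the image of $\alpha$ in $H^2(J;\C^\times)$ vanishes on every abelian subgroup. Bogomolov's theorem \cite{Bog} states that such a class is unramified over the function field of $X_n$. That is, its image in $\Br(X_n)$ lies in the subgroup $\Br(\overline X_n)$. Now compare the Kummer sequences
\[0\to\mathrm{Pic}(Y)/p\to H^2(Y(\C);\mu_p)\to\Br(Y)[p]\to0\]
for $Y=\overline X_n$ and $Y=X_n$, using that $\mathrm{Pic}(\overline X_n)\to\mathrm{Pic}(X_n)$ is surjective.
\end{proof}

\begin{lemma}\label{lem:xi}
There is a class $\xi\in\pi_5(\Sigma^\infty_+B\Pi_p)$ with $p^2\xi=0$ whose Hurewicz image pairs nontrivially with $\alpha\times\beta\alpha\in H^5(\Pi_p;\F_p)$.
\end{lemma}
\begin{proof}
By Lemma \ref{lem:alpha}(2), some class in $H_3(J;\F_p)$ pairs nontrivially with $\beta\alpha$. Its integral Bockstein $x\in H_2(J;\Z)$ satisfies $px=0$ and $\langle\alpha,x\rangle\neq0$. By the exact sequence
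\[H_1(J;\Z)/2\xrightarrow{\ \eta\ }\pi_2(\Sigma^\infty BJ)\to H_2(J;\Z)\to0,\]
it has a lift $\tilde x$, and $p\tilde x=\eta w$ for some $w\in H_1(J;\Z)/2$.

We claim that $w=0$. This is clear for odd $p$. If $p=2$ and $w\neq0$, choose a homomorphism $J\to C_2$ which is nontrivial on $w$. The group $\pi_2(\Sigma^\infty BC_2)$ is $\Z/2$, generated by $\eta$ times the bottom class. So the image of $2\tilde x$ is zero while that of $\eta w$ is not, a contradiction.

Hence $\tilde x$ extends to a map $f\colon\Sigma^2\Sph/p\to\Sigma^\infty_+BJ$. Let $e_0$ and $e_1$ be the cells of $\Sph/p$. Then $f^*\alpha$ is nonzero on $\Sigma^2e_0$, and therefore $f^*\beta\alpha$ is nonzero on $\Sigma^2e_1$. The group $H_1(\Sph/p\otimes\Sph/p;\Z)$ is generated by $e_1\otimes e_0-e_0\otimes e_1$. This class is spherical, since the Hurewicz map of a connective spectrum is surjective in degree one. Let $\xi$ be the image under $f\otimes f$ of a homotopy class representing it. Then $\xi$ pairs nontrivially with $\alpha\times\beta\alpha$, and $p^2\xi=0$ because $p^2$ kills the identity of $\Sph/p$.
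\end{proof}

\begin{propn}\label{prop:nolift}
The class $\xi$ is not the Betti realisation of an element of $\pi_{5,3}(\Bgm\Pi_{p+})$.
\end{propn}
\begin{proof}
By compactness, such an element would come from some $\xi'\in\pi_{5,3}((X_n\times X_n)_+)$. Put $Y=\overline X_n\times\overline X_n$ and $d=\dim Y$. By Lemmas \ref{lem:extend} and \ref{lem:xi}, the image of $\Be\xi'$ in $H_5(Y(\C);\F_p)$ pairs nontrivially with $\overline\alpha\times\beta\overline\alpha$. Since $\Be\MGL\simeq\MU$, the image of $\xi'$ in $\MGL_{5,3}(Y)$ must be nonzero.

However, $Y$ is smooth and projective, so duality gives
\[\MGL_{5,3}(Y)\cong\MGL^{2d-5,\,d-3}(Y).\]
This group is zero, because $\MGL^{a,b}$ vanishes on smooth varieties for $a>2b$ \cite[Theorem B.1]{BKWX}.
\end{proof}

\subsection{The obstruction}
\begin{thm}\label{thm:failure}
Let $G$ be a finite group and $K\subset G$ a subgroup surjecting onto $\Pi_p$. Then
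\begin{equation}\label{eq:notonto}
\pi^K_{6,3}(\one/p^2)\to\pi^K_6(\Sph/p^2)
\end{equation}
is not surjective, and $G$ does not admit reconstruction at $p$.
\end{thm}
\begin{proof}
Suppose that \eqref{eq:notonto} is surjective. By Proposition \ref{prop:bettifixed}, this means that
\[\pi_{6,3}(E/p^2)\to\pi_6(\Be E/p^2)\]
is surjective for $E=\one^K\in\SH(\C)$. The kernel of $K\to\Pi_p$ has Weyl group $\Pi_p$, so $\Bgm\Pi_{p+}$ is a summand of $E$ by Theorem \ref{thm:GH}(2). The map is therefore also surjective for $E=\Bgm\Pi_{p+}$.

As $p^2\xi=0$, the class $\xi$ is the Bockstein of an element of $\pi_6(\Sigma^\infty_+B\Pi_p/p^2)$. Lift this element to bidegree $(6,3)$. The Bockstein of the lift lies in $\pi_{5,3}(\Bgm\Pi_{p+})$ and realises to $\xi$, contradicting Proposition \ref{prop:nolift}.

Now consider the cell $X=G/K_+\otimes S^{6,3}$. The map \eqref{eq:notonto} is the effect of Betti realisation on $\pi_0(\map(X,\one)/p^2)$. If $G$ admitted reconstruction at $p$, it would be isomorphic to the map induced on $\pi_0$ by
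\[\map(\nu\Be X,\nu\Sph)/p^2\to\map(\Be X,\Sph)/p^2.\]
By Lemma \ref{lem:range} the cofibre of this map lies in $\Sp_{\leq-1}$. It is thus surjective on $\pi_0$, a contradiction.
\end{proof}

Together with Lemma \ref{lem:subquotient}, this completes the proof of Theorem \ref{thm:B}, and hence of Corollary \ref{cor:C}.

\begin{remark}
The last argument involves only the unit and $G/K_+\otimes S^{6,3}$, and Lemma \ref{lem:range} uses only closure under extensions. The failure therefore persists for every choice of cells which includes these two objects. For instance, it does not help to allow only representations of $G$ itself, or to add the Grassmannians of representations as further cells.
\end{remark}

\end{document}
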